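# Stabilization border and Kramers map for the three-dimensional classical hydrogen atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical hydrogen atom with magnetic number $m$ in a linearly polarized field of strength $\epsilon$ and frequency $\omega$ is studied without reduction to one dimension. The energy kick of the Kramers map is derived in closed form. It is proved that in a wide range of fields above the known border $S=\epsilon m/\omega\gg1$ the ionization probability is not exponentially small. Up to logarithms it decreases as $S^{-3/2}$, because of collisions near the turning points of the nucleus. Exponential stability begins at a second border, $\epsilon\sim\omega^{1/2}m^{-5/2}$, which is sharp up to logarithms.

## 1. Introduction

An atom in a very strong oscillating field can become more stable as the field grows [1]. The effect has recently been emulated with trapped cold atoms [2], and it exists already in classical mechanics [3–8]. For classical hydrogen, estimates and simulations put its onset at $S=\epsilon m/\omega\approx10$ in atomic units [5,6]. Other stability boundaries were obtained from an approximate map in [4].

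Shepelyansky [5] described the stabilized motion by the Kramers map. He froze the coordinate along the field and found numerically that each collision changes the energy by an amount $J\propto\exp(-g_2S)$. This gives an exponentially small ionization rate. His analytical estimate reproduced the form of the exponent but not the prefactor, which was left open. To our knowledge neither the map nor any border has since been proved. The rigorous averaging bounds of [9] concern a soft-core potential, grow exponentially with time, and are not informative near the core.

Here we treat the three-dimensional Coulomb problem and prove three statements. Put $\Lambda=(\epsilon^2m^5/\omega)^{1/3}$. The strong inequalities below are understood up to logarithms.

1. For $\Lambda\gg1$ bound orbits survive for a time at least $\exp(c\Lambda)$.
2. Away from the turning points of the nucleus the kick is an explicit function of the phase, valid through the transition from ionization to stabilization. It supplies the missing prefactor.
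3. For $S\gg1$ and $\Lambda\ll1$ the ionization probability has matching upper and lower bounds proportional to $S^{-3/2}$.

The range in the third statement is wide when $m\omega^{1/3}\ll1$, which is the stabilized atom regime of [5]. In that range the exponential law of the one-dimensional model fails for the real atom.

Section 2 collects the properties of the averaged potential. Section 3 constructs an adiabatic invariant and gives the new border. The Kramers map is derived in Section 4 and the power law in Section 5. The conclusion compares the regimes and lists what remains open.

## 2. Averaged Motion

We use the Kramers–Henneberger frame. Length is measured in units of $\alpha=\epsilon/\omega^2$, time in $\alpha^{3/2}$ and energy in $1/\alpha$. Then

$$H=\tfrac12|p|^2+V,\qquad V=-\frac1{|x-e_z\cos\phi|},\qquad \phi=\lambda t-\pi .\tag{1}$$

The frequency $\lambda$ and the conserved axial angular momentum $\mu$ are the only parameters:

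$$\lambda=\frac{\epsilon^{3/2}}{\omega^2},\quad \mu=\frac m{\sqrt\alpha},\quad S=\lambda\mu,\quad \Lambda=\lambda\mu^{5/3},\quad L=\ln\lambda .\tag{2}$$

Throughout, $\lambda$ is sufficiently large and $1/\lambda\le\mu\le1$. The letters $c,C$ denote positive constants independent of $\lambda,\mu$, and $\asymp$ means equality up to such constants. Volumes refer to the invariant measure $d\rho\,dz\,dp_\rho\,dp_z$ at fixed $\mu$. We call the moments $t\in2\pi\mathbb Z/\lambda$ *strobes*, and write $F$ for the map from one strobe to the next.

Averaging over $\phi$ spreads the nucleus into a charged thread:

$$H_0=\tfrac12|p|^2-w,\qquad w=-\langle V\rangle=\int_{-1}^1\frac{\sigma(\zeta)\,d\zeta}{|x-\zeta e_z|},\qquad \sigma=\frac1{\pi\sqrt{1-\zeta^2}} .\tag{3}$$

Let $D$ be the distance from $x$ to the thread, and $r$ the distance to its nearer end. Split the integral into parts where the distance of $\zeta$ from that end is below $r/2$, above $2r$, or in between. Only the last part can come close to $x$, and near $x$ the density is $\asymp r^{-1/2}$. This gives

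$$\begin{gathered}w\asymp r^{-1/2}\ln\frac{2r}D\quad(r\le2),\qquad w\asymp\frac1r\quad(r\ge2),\\ \langle|\nabla^kV|\rangle\le Cr^{-1/2}D^{-k}\quad(k=1,2).\end{gathered}\tag{4}$$

Near the thread and away from its ends the density is smooth, so

$$w=2\sigma(z)\ln\frac1\rho+O(1),\qquad -\partial_\rho w\asymp\frac1\rho,\qquad |\partial_z^kw|\le C\ln\frac1\rho\quad(k\le2).\tag{5}$$

The last bound follows by moving the derivatives onto $\sigma$. Since $w$ is harmonic, each further derivative costs a factor $C/\rho$.

The ratio of the field period to the local time scale is measured by

$$\kappa=\frac{\sqrt w}{\lambda D}.$$

Call a state *slow* if $|p|\le3\sqrt w$. All states with $H_0\le0$ are slow. For a slow state $\mu\le\rho|p|\le3D\sqrt w$. With $\beta=r^{3/4}/\mu$, (4) then gives $(r/D)^2\le C\beta^2\ln(2r/D)$. Hence $\beta\ge c$ and $\ln(2r/D)\le C\ln(2+\beta)$. Therefore slow states satisfy

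$$w\le C\min\Big(\mu^{-2/3},\frac L{\sqrt r}\Big),\qquad \kappa\le\frac{3w}S\le C\min\Big(\frac1\Lambda,\frac L{S\sqrt r}\Big).\tag{6}$$

The worst case is $r\sim\mu^{4/3}$. This is the size of the end-point wells known from the dichotomy of the quantum atom [10].

## 3. Stabilization Border

Exponentially accurate averaging goes back to Neishtadt [11]. We need a version that uses only the time average of $|V|$, because the peaks of $V$ are much higher than $w$. We obtain it by the finite-difference method of Gelfreich and Vieiro [12].

**Lemma.** *There are constants $c_0,C_0$ with the following property. For each $N\ge1$ there is an axially symmetric function $\mathcal E_N$ such that, on the set $\Omega_N$ of slow states with $\kappa\le c_0/N$,*

$$|\partial_p^k(\mathcal E_N-H_0)|\le C_0\,\kappa\,w^{1-k/2}\quad(k=0,1,2),\qquad|\partial_x\mathcal E_N|\le Cw/D,\tag{7}$$

$$|\mathcal E_N\circ F-\mathcal E_N|\le Cw\,e^{-N}.\tag{8}$$

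*During one period before or after such a state, the changes of $x$ and $p$ satisfy*

$$|\delta x|\le C\kappa D,\qquad|\delta p|\le C\kappa\sqrt w .\tag{9}$$

*Proof.* Write the equations as $dx/d\phi=\chi p$, $dp/d\phi=-\chi\nabla V$, and let the parameter $\chi=1/\lambda$ be complex. Let $\mathcal A=\int(p\,dx-\chi H\,d\phi)$ be the action over one period. Put $\Delta f=f\circ F-f$ and

$$\mathcal E_N=\frac{G_N}{2\pi\chi},\qquad G_N=\sum_{k=1}^N\frac{(-1)^{k-1}}k\,g_k,\qquad g_k=p\cdot\Delta^kx-\Delta^{k-1}\mathcal A .\tag{10}$$

Since $\Delta$ raises the order in $\chi$ by one, $g_k=O(\chi^k)$. Also $g_1=2\pi\chi H_0+O(\chi^2)$.

The formal series $G_\infty$ is invariant. Indeed, $\ln(1+\Delta)$ is the Lie derivative $\mathcal L_X$ along a formal vector field $X$. The identity $\Delta(p\,dx)=d\mathcal A$ gives $\mathcal L_X(p\,dx)=d\mathcal B$, where $\mathcal B=\sum_k(-1)^{k-1}\Delta^{k-1}\mathcal A/k$. By Cartan's formula,

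$$i_X\,d(p\,dx)=-d\,(p\cdot Xx-\mathcal B)=-dG_\infty .$$

Thus $XG_\infty=0$ and $\Delta G_\infty=0$. It follows that $\Delta G_N=O(\chi^{N+2})$.

Now fix a real point $x_0$, evaluate $w,D,\kappa$ there, and put $q=|x_0-e_z\cos\phi|$. For complex $x$ with $|x-x_0|\le D/4$, the quantity $(x-e_z\cos\phi)^2$ differs from $q^2$ by at most $9q^2/16$. Hence $|V|\le C/q$ and $|\nabla V|\le C/(Dq)$, with $\langle1/q\rangle=w$.

Take complex initial data with $|x-x_0|\le D/8$ and $|p|\le4\sqrt w$. If $|\chi|\le cD/(k\sqrt w)$, these bounds keep the solution in $|x-x_0|\le D/4$, $|p|\le5\sqrt w$ for $k$ periods. They also give (9). On this disc of $\chi$ we have $|g_k|\le C2^kD\sqrt w$. The Schwarz lemma, evaluated at $\chi=1/\lambda$, now yields

$$|g_k|\le CD\sqrt w\,(Ck\kappa)^k,\qquad|g_1-2\pi\chi H_0|\le CD\sqrt w\,\kappa^2,\qquad|\Delta G_N|\le CD\sqrt w\,(CN\kappa)^{N+2}.$$

Multiply by $\lambda$ and use $\lambda D\sqrt w=w/\kappa$. For small $c_0$ we get (8) and $|\mathcal E_N-H_0|\le C\kappa w$ on the complex neighbourhood. Cauchy's estimates give (7). ∎

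Two consequences will be used repeatedly.

**(a)** If $\mathcal E_N\le0$ at a state of $\Omega_N$, then $|p|\le2\sqrt w$ by (7). By (9) the states at the neighbouring strobes are slow. So such an orbit can leave $\Omega_N$ only by violating the condition on $\kappa$.

**(b)** At fixed $x$, the momenta $(p_\rho,p_z)$ in $\Omega_N$ with $\mathcal E_N$ in an interval $I$ occupy an area at most $4\pi|I|$. Indeed, by (7) the Hessian of $\mathcal E_N$ is at least $1/2$ on the disc of slow momenta. In polar coordinates centred at its minimum we therefore have $\partial_\varrho\mathcal E_N\ge\varrho/2$.

**Theorem 1.** *Let $r_0\ge0$ and $N=\lfloor c_1\max(\Lambda,S\sqrt{r_0}/L)\rfloor$, where $c_1$ is a small absolute constant. Suppose $N\ge20L$. Let an orbit start with $H_0\le-E-C_0\kappa w$, where $E\ge1/\lambda$. Then at all strobes with $0\le t\le e^{N/4}$, for as long as $r\ge r_0$,*

$$|\mathcal E_N(t)-\mathcal E_N(0)|\le e^{-N/2},\qquad D\le4/E .$$

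*In particular ($r_0=0$), if $\Lambda\ge CL$, every such orbit stays bound for a time $\exp(c\Lambda)$.*

*Proof.* By (6), all slow states with $r\ge r_0$ lie in $\Omega_N$, and $w\le C\lambda$ there. Initially $\mathcal E_N\le-E$. By (a) and (8), the orbit remains slow and $\mathcal E_N$ changes by at most $C\lambda^2te^{-N}\le e^{-N/2}\le E/2$. Then (7) gives $w\ge E/4$, and $w\le1/D$. ∎

Thus orbits that avoid the ends have a lifetime exponential in $S/L$. For arbitrary orbits we need $\Lambda\ge CL$, that is, $\epsilon\gg\omega^{1/2}m^{-5/2}$. Section 5 shows that this stronger condition is necessary up to logarithms.

## 4. Kramers Map

From now on $N=\lceil20L\rceil$, $M=\lceil L^2\rceil$ and $\mathcal E=\mathcal E_N$. By (6) and (8), $\mathcal E$ changes by $O(\lambda^{-19})$ per period inside $\Omega_N$. So the energy changes appreciably only when the orbit leaves $\Omega_N$ in a collision with the thread.

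Suppose that at a time $t_0$, with field phase $\phi_0$, the orbit has $p_\rho=0$ and $z=\cos\vartheta$. Let $u=\mu/\rho$ be its transverse speed at that moment, and put $s=\lambda\rho/u=S/u^2$.

**Theorem 2.** *Fix $K>1$. Assume that at $t_0$ we have $\sin\vartheta\ge1/K$, $|H_0|\le K$, $|p_z|\le Ku$ and $1/K\le s\le K$. Let $t_\pm$ be strobes nearest to $t_0\pm2\pi M/\lambda$. Then the orbit lies in $\Omega_N$ at $t_\pm$, and*

$$\mathcal E(t_+)-\mathcal E(t_-)=\frac1{\sin\vartheta}\sum_\pm\frac{\sin(\phi_0\pm\vartheta)}{\cosh s-\cos(\phi_0\pm\vartheta)}+O\Big(\frac{\ln^2L}L\Big),\tag{11}$$

*with a constant depending only on $K$.*

*Proof.* At $t_0$ we have $\rho=su/\lambda$ and $\rho^2=s\mu/\lambda\le K/\lambda$. So (5) gives $u^2\asymp w\asymp L$.

Put $\psi=\lambda(t-t_0)$ and consider the straight line $x(t_0)+p(t_0)(t-t_0)$. Its distance from the axis is $\bar\rho=(u/\lambda)\sqrt{\psi^2+s^2}$. Its displacement in one period is at most $C\bar\rho$. Hence, by (4), the integral of $|\nabla V|$ over the $j$-th period from $t_0$ is at most $C/(u(1+|j|))$. The sum over $|j|\le M+1$ is $O(\ln L/u)$.

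As long as $|p-p(t_0)|\le C\ln L/u$, the true orbit is within $C\bar\rho\ln L/L$ of the line. The force on it then differs from the force on the line by a relative amount $O(\ln L/L)$. By continuity these bounds hold on all of $[t_-,t_+]$. Consequently the change of kinetic energy, $-\int p\cdot\nabla V\,dt$, may be computed on the line with an error $O(\ln^2L/L)$.

The nucleus passes the electron twice per period, at $\psi_j=\pm\vartheta-\phi_0+2\pi j+O(\bar\rho)$. Here $\bar\rho\le CL^3/\lambda$. In a phase window of width $\sqrt{\bar\rho}$ around a pass, the relative motion is uniform and parallel to $e_z$, with speed $\lambda\sin\vartheta$. The relative error of this description is $O(\sqrt{\bar\rho})$, and so is the relative contribution from outside the windows. Each pass therefore transfers the momentum $-2x_\perp/(\lambda\bar\rho^2\sin\vartheta)$ and does the work

$$-\frac2{\sin\vartheta}\,\frac{\psi_j}{\psi_j^2+s^2}.$$

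The symmetric sum over $j$ is

$$\sum_j\frac{\psi+2\pi j}{(\psi+2\pi j)^2+s^2}=\operatorname{Re}\,\frac12\cot\frac{\psi+is}2=\frac{\sin\psi}{2(\cosh s-\cos\psi)} .$$

Truncation, including incomplete passes at $t_\pm$, costs $O(1/M)$. So the kinetic energy changes by the right side of (11).

The distances from the axis at $t_\pm$ have ratio $1+O(\ln L/L)$. By (5) the two values of $w$ differ by $O(\ln L/L)$. Finally, at $t_\pm$ we have $|p|^2=2w+O(\ln L)$ and $\kappa\asymp1/M$. Both states thus lie in $\Omega_N$, and $\mathcal E-H_0=O(1/L)$ by (7). ∎

The limiting kick in (11) has the Fourier series

$$\frac4{\sin\vartheta}\sum_{k\ge1}e^{-ks}\cos k\vartheta\,\sin k\phi_0 .$$

In the notation of [5], $\gamma=\pi/2-\vartheta$. For large $s$ the first harmonic dominates, and its amplitude in atomic units is

$$J=\frac{4\omega^2}{\epsilon}\tan\gamma\;e^{-s},\qquad s=\frac S{2w+2H_0-p_z^2}.\tag{12}$$

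The prefactor thus scales as $1/\alpha$, in place of the fitted $1/m^2$. For the parameters of Fig. 3 of [5] it equals $1.4$, while the fit there gives $1.8$. At $\gamma=0$ the first harmonic vanishes. The leading term is then proportional to $e^{-2s}\sin2\phi_0$, which is the doubling reported in [5].

The coefficient of $S$ in the exponent is not a constant. For bounded $p_z$, (5) gives $s\simeq\pi S\cos\gamma/(4L)$. Note that (12) describes the limiting map (11), in which $\lambda\to\infty$ is taken before $s\to\infty$.

## 5. Ionization at the End Points

The factor $\cos\gamma$ in $s$ suggests the following picture. At a distance $r$ from an end, $s\sim S\sqrt r$ up to logarithms, so collisions with $r\lesssim S^{-2}$ are never adiabatic. This region is larger than the minimal distance $\mu^{4/3}$ exactly when $\Lambda\lesssim1$. The electron crosses it with speed $r^{-1/4}$, so the flux into it is $r^{3/4}\sim S^{-3/2}$. We now prove this estimate.

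Distribute the initial states uniformly over the shell $-2E\le H_0\le-E$. Let $W(t)$ be the fraction that have $|x|\ge2$ and $H_0>0$ at some strobe up to time $t$.

**Theorem 3.** *There are absolute constants $A,C_1$ such that, if $S\ge L^A$, $\Lambda\le L^{-A}$ and $1/S\le E\le1$, then for all $t\ge1$*

$$L^{-C_1}E^2S^{-3/2}\le W(t)\le L^4E^2S^{-3/2}\,t .\tag{13}$$

*The orbits counted in the lower bound escape to infinity.*

The hypotheses on $S$ and $\Lambda$ hold, for example, for $\mu=\lambda^{-\theta}$ with any fixed $3/5<\theta<1$. In the proof, the constants $c,C$ do not depend on $A$.

### Upper bound

The area of momenta in the shell is at most $2\pi E$ at each $x$. By (4), the volume of the shell is $\asymp1/E$.

Take $R=CL^4/S^2$. By (6), all slow states with $r\ge R$ lie in $\Omega_N$. Let $Z$ be the set of positions of slow states with $r\le R$ or $C_0\kappa w\ge E/4$. By (6), the second condition implies $D\le CL^{3/2}r^{-3/4}/(\lambda E)$. Since $1/(\lambda E)\le\mu=(\Lambda/S)^{3/2}$, we get for large $A$

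$$\operatorname{area}Z\le CR^2+CL^{3/2}\mu\le L^{-A}S^{-3/2}.\tag{14}$$

Initial states over $Z$ therefore contribute a negligible amount.

We may assume $t\le\lambda^4$, since otherwise the bound exceeds one. By (a) and (8), every other orbit keeps $\mathcal E\in[-3E,-E/2]$ until the first strobe with $r<R$. Until then it is not counted in $W$, because $|H_0-\mathcal E|\le C/\lambda$ for $|x|\ge2$.

One strobe before entering $r<R$, the orbit satisfies $R\le r\le R+CL^{1/2}R^{-1/4}/\lambda$, by (6) and (9). By (b), the set of such states has volume at most $CEL^{1/2}R^{3/4}/\lambda$. There are $O(\lambda t)$ strobes, and $F$ preserves volume. Dividing by the volume of the shell gives $W(t)\le CL^{7/2}E^2S^{-3/2}t$.

### Lower bound

We construct states that are ejected in a single collision, and then trace them back to the shell.

Put $a=(SL)^{-2}$. Move the origin to the upper end, and measure length in units of $a$, time in $a^{5/4}$ and energy in $a^{-1/2}$, keeping the same letters. The nucleus now has charge $a^{-1/2}$ and position $-\xi e_z$, with $\xi=(1-\cos\phi)/a$. The field period is $h=2\pi\Lambda^{3/2}L^{5/2}$, the angular momentum is $h/(2\pi L)$, and $\kappa=h\sqrt w/(2\pi D)$. Set

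$$\delta=h+\sqrt a\le L^{-A},\qquad\ell=\ln(1/h),\qquad A\ln L\le\ell\le L .$$

The density is $1/(\pi\sqrt{\xi(2-a\xi)})$. The bounds on $\nabla^kV$ in (4) keep their form, and (5) holds for $|z+1|\le1/2$, $\rho\le1/2$.

Let $w_\infty$ be the potential obtained by setting $a=0$. Comparing the densities shows that $w-w_\infty$ and its $z$-derivative are $O(\sqrt a\ln(1/\rho))$ in the region just named. Likewise $\nabla(w-w_\infty)=O(\sqrt a)$ for $D\ge c$, $r\le L^8$. For $a^{1/4}\le|\phi|\le\pi$ the nucleus is far away, and the force at $r\le2$ is $O(\sqrt a)$.

**Step 1. An orbit that meets the thread only once.** With $\theta$ the polar angle,

$$w_\infty=r^{-1/2}U(\theta),\qquad U=\int_0^\infty\frac{d\xi}{\pi\sqrt{2\xi(1+2\xi\cos\theta+\xi^2)}} .$$

The function $U$ is smooth and even near $0$. It has $U'>0$ on $(0,\pi)$ and diverges logarithmically at $\pi$. For planar motion at zero energy we use McGehee-type variables [13]:

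$$\dot r=\sqrt2\,r^{-1/4}f,\qquad r\dot\theta=\sqrt2\,r^{-1/4}\sqrt{U-f^2}.$$

The virial relation $d(r\dot r)/dt=\tfrac32w_\infty$ reduces the equations of motion to

$$\frac{df}{d\theta}=\frac34\sqrt{U-f^2},\qquad\frac{d\ln r}{d\theta}=\frac f{\sqrt{U-f^2}} .\tag{15}$$

By Peano's theorem, take a solution with $f(0)=-\sqrt{U(0)}$, using the positive part under the root. Put $v=U-f^2$. Wherever $v\le0$ we have $v'=U'>0$, so $v>0$ on $(0,\pi)$. Near $0$ we have $v'\le C\theta+C\sqrt v$, so $v\le C\theta^2$ and $r\to\infty$ as $\theta\to0$. As $\theta\to\pi$, both $f$ and $\ln r$ have finite limits. We normalize $r(\pi)=1$.

Reversing time gives an orbit $\Gamma$ that leaves the thread at $z=-1$ with a finite $p_z=b$ and goes to infinity. Outside a neighbourhood of its starting point, $D\ge cr\ge c'$. Along $\Gamma$ we also have $x\cdot p\to\infty$ and $\int|dx|/r\le C\ln(2+r)$.

**Step 2. Nearly straight flight.** Suppose that at $\phi=\pm a^{1/4}$ the electron has $\rho\le3h/L$, $z=-1+o(1)$, $|p_z|\le C$ and transverse speed $u\ge c\sqrt\ell$. Follow it away from $\phi=0$ for as long as $p$ has changed by less than $u/10$.

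Up to the first strobe the force is $O(\sqrt a)$. In the $j$-th following period we have $\rho\ge cujh$ and $r\ge c\max(1,ujh)$, and the displacement is at most $C\rho$. Hence (4) gives, for that period,

$$\int|\nabla V|\,dt\le\frac C{uj}\min\big(1,(ujh)^{-1/2}\big),\qquad\int|\nabla^2V|\,dt\le\frac C{u^2j^2h}.\tag{16}$$

**Step 3. Ejection.** Let $w_*=\sqrt2\,\ell/\pi$ and $\eta=L^{-B}$, where $B\ge1$ is a constant chosen in Step 5. Consider the states at $\phi=-a^{1/4}$ with

$$\frac hL\le\rho\le\frac{2h}L,\quad|z+1|\le\eta,\quad|p_z+b|\le\eta,\quad\sqrt{w_*}\le-p_\rho\le2\sqrt{w_*}.\tag{17}$$

Their azimuthal speed is below one. During $|\phi|\le a^{1/4}$ the total impulse is at most $Ch/\rho\le CL$, as long as the displacement is small compared with $\rho$. The displacement is then $O(L^2a^{1/4}\rho)$, so it does remain small. The impulse therefore equals $h\nabla w+o(1)$.

By (5) the electron leaves with $|p_z|\le C$ and $u\asymp L$. The sum of the first bound in (16) over all $j$ is $O(\ell/u)=O(1)$. So the electron keeps a speed $\asymp L$ forever and escapes. In the original units it reaches $|x|\ge2$ with $H_0>0$ in a time $o(1)$.

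**Step 4. Choice of the incoming energy.** Follow (17) backwards to the nearest strobe, and then for $M$ more periods. Call the resulting state $y$. Now $u\asymp\sqrt\ell$, and by (16) the momentum changes by $O(\ln L/u)=O(u/A)$.

At $y$ we have $\rho\asymp uMh$, $\kappa\asymp1/M$ and $w=w_*(1+O(1/A))$. Hence $y\in\Omega_N$, and in terms of the initial $p_\rho$,

$$\mathcal E(y)=\tfrac12p_\rho^2-w_*+O(w_*/A).$$

As $p_\rho$ runs over its range in (17), this passes from about $-w_*/2$ to about $w_*$.

Count $t$ from the state (17). For a variation of the orbit, the quantity $|\delta p|+|\delta x|/(|t|+h)$ has logarithmic derivative at most $1/(|t|+h)+(|t|+h)|\nabla^2V|$. By (16) its total growth factor is at most $M^C$. With (7), this gives $|\partial\mathcal E(y)/\partial p_\rho|\le L^C$.

Let $Y$ be the subset of (17) on which $\mathcal E(y)/\sqrt a\in[-1.6E,-1.4E]$. By the intermediate value theorem and the derivative bound, its volume is at least $L^{-C}\eta^2hE\sqrt a$. In the original units,

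$$\operatorname{vol}Y\ge L^{-C}\eta^2Ea^{3/4}/\lambda .\tag{18}$$

**Step 5. The past of $Y$ near the end.** In this step and the next we reverse time and the sign of $p$, which leaves the equations unchanged.

Consider a period with $|z+1|\le1/2$, $\rho\le1/2$, speed $O(\sqrt L)$ and displacement $O(\rho)$. Let $\hat x$ be the position at $\phi=0$. The momentum gained in this period is

$$h\nabla w(\hat x)+O\big(\sqrt{aL}\,h^2/\rho^2\big).\tag{19}$$

Indeed, $|x-\hat x|\le C\sqrt L\,h|\phi|$ and $|\nabla^2V|\le Ca^{-1/2}|x+\xi e_z|^{-3}$. For $|\phi|\le\pi/2$ we have $|\phi\,d\phi|\le Ca|d\xi|$, and integration over $\xi$ gives the stated error. The remaining phases contribute less.

Sum (19) over the first $M$ periods, using $\rho\ge cjh$ and (5). This shows that at $y$ both $|z+1|$ and $|p_z-b|$ are at most $\eta+L^C\delta$.

Continue from $y$ up to $\rho=\rho_1$, a small constant, for as long as $|z+1|\le1/2$ and $|p_z-b|\le1$. While $\rho$ increases we have $\kappa\le C/M$. So the orbit stays in $\Omega_N$ and $H_0=O(\sqrt a+\kappa w)$. For small $\rho_1$ this gives $p_\rho^2\asymp w$. By (9), $p_\rho$ cannot change sign, so $\rho$ does keep increasing.

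By (9) and (19), the values of $(z,p_z)$ at the strobes form an Euler scheme for

$$\frac{dz}{d\rho}=\frac{p_z}\Pi,\qquad\frac{dp_z}{d\rho}=\frac{\partial_zw_\infty}\Pi,\qquad\Pi=\sqrt{2w_\infty-p_z^2}.\tag{20}$$

The error per unit step in $\rho$ is at most $L^C(\sqrt a+h/\rho+\sqrt a\,h/\rho^2)$, and its total is at most $L^C\delta$. By (5), the right sides of (20) have the integrable Lipschitz constant $O(\ln^2\rho)$ in $(z,p_z)$.

The orbit $\Gamma$ solves (20). By Gronwall's inequality our orbit stays within $C\eta+L^C\delta$ of it. This justifies the assumed bounds on $z$ and $p_z$. At $\rho\approx\rho_1$ the full state is equally close to $\Gamma$, placed in the same meridian plane.

Beyond $\rho_1$ we compare in Cartesian coordinates. Near $\Gamma$ we have $\kappa\le Ch$, and one period equals the time-$h$ flow in $w_\infty$ up to $O(h\delta)$. In the norm $|\delta x|/r+r^{1/4}|\delta p|$, errors grow at a rate at most $Cr^{-5/4}$. Up to $r=2L^7$ we have $\int r^{-5/4}dt\le C\int|dx|/r\le C\ln L$. So the deviation from $\Gamma$ is at most $L^C(\eta+\delta)$.

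Choose $B$ large, and then $A$ larger. The orbit then reaches $r\ge L^7$ with $x\cdot p\ge1$, and it lies in $\Omega_N$ at every strobe after $y$.

**Step 6. The past of $Y$ far from the end.** Return to the original units, and put $Q=(x-e_z)\cdot p$. The orbit has reached $r\ge aL^7>R$ with $Q\ge a^{3/4}$.

The homogeneity of $V$ gives $\dot Q=|p|^2+V+(1-\cos\phi)\,\partial_zV$. Also $\dot H=\lambda\sin\phi\;\partial_zV$. Let $g(\phi)$ be a smooth, odd, $2\pi$-periodic function equal to $\tan(\phi/2)$ for $|\phi|\le\pi/2$. It vanishes at the strobes. For $r\le1/2$ the nucleus is far from the electron at the other phases, so

$$\frac d{dt}\Big(Q-\frac{gH}\lambda\Big)=|p|^2\Big(1-\frac{g'}2\Big)+V(1-g')+O(1).\tag{21}$$

Here $\langle g'\rangle=0$, and $V(1-g')\ge V/2$ for $|\phi|\le\pi/2$. By (7) and (9), $|p|^2=2w(1+O(\kappa))+O(1)$ throughout the period. Thus $Q$ increases over one period by at least $2\pi(w-C)/\lambda$. This is positive for $r\le r_1$, a small constant.

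By (21), $r^2$ changes over one period by $(4\pi/\lambda)(Q+O(w/\lambda))$. This is also positive, because $w/\lambda\le CLha^{3/4}\ll Q$. By induction, $r$ grows from strobe to strobe until it exceeds $r_1$.

For $r\ge r_1/2$ the speed is $O(\sqrt L)$ by (6). So the orbit cannot approach either end again within a time $1/L$. Its past therefore stays in $\Omega_N$ from $y$ back to time $-1/L$, with $\mathcal E\in[-1.7E,-1.3E]$.

**Step 7. Counting.** Let $Y_n$ be the image of $Y$ at the $n$-th strobe in the past, for $M<n\le\lambda/(2\pi L)$. By periodicity we regard these as sets of initial states. They all have the volume of $Y$. They are disjoint, because an ejected orbit never returns to (17). By (18) their union has volume at least $L^{-C}ES^{-3/2}$.

By (b) and (14), the part of this union lying over $Z$ has volume at most $CEL^{-A}S^{-3/2}$. This is negligible for large $A$. By (7), the rest lies in the shell, and by Step 3 it is ionized before $t=1$. Dividing by the volume of the shell proves (13). ∎

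The ionized orbits just constructed start outside $Z$. They therefore satisfy the initial condition of Theorem 1, with $E/2$ in place of $E$. So the condition $\Lambda\ge CL$ in that theorem is sharp up to a power of $L$.

## 6. Conclusion

For $m\omega^{1/3}\ll1$ the classical atom has two borders. The first, $\epsilon\sim\omega/m$, is the one found in [5,6]. Above it, up to logarithms, collisions with the middle of the thread become adiabatic, as described by (11). The ends of the thread still ionize the atom. For a state of energy $-1/(2n^2)$ with $\alpha\lesssim n^2\lesssim\alpha S$, Theorem 3 gives the initial ionization rate in atomic units, up to logarithms:

$$\frac{W}{t}\sim\frac{\omega^{1/2}}{\epsilon\,m^{3/2}\,n^4},\qquad\frac\omega m\ll\epsilon\ll\frac{\omega^{1/2}}{m^{5/2}} .\tag{22}$$

Only above the second border, $\epsilon\sim\omega^{1/2}m^{-5/2}$, does the centrifugal barrier keep the electron out of the non-adiabatic regions. The lifetime is then at least $\exp[c(\epsilon^2m^5/\omega)^{1/3}]$ in units of $\alpha^{3/2}$. In the three-dimensional simulations of [5], $\Lambda$ is already of order one or larger at the observed border $S\approx12$. Those data therefore do not probe the range (22).

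Several questions remain open. The powers of $L$ in (13) are not optimized. We have not shown that $W(t)$ keeps growing linearly for $t\gg1$, which would require information on transport in the averaged system. Nor have we shown that the exponent $\Lambda$ in the lifetime is optimal above the second border. All results concern a classical, nonrelativistic electron in a dipole field of constant amplitude.

## References

1. M. Gavrila, J. Phys. B **35**, R147 (2002).
2. A. R. Dardia, S. Walker, Y. Bai, P. Kousis, A. S. Landsman and D. M. Weld, arXiv:2606.00242.
3. A. L. Nefedov, Sov. Phys. JETP **73**, 444 (1991).
4. R. V. Jensen and B. Sundaram, Phys. Rev. A **47**, R778 (1993).
5. D. L. Shepelyansky, *Kramers map approach for stabilization of hydrogen atom in a monochromatic field*, arXiv:chao-dyn/9303014.
6. F. Benvenuto, G. Casati and D. L. Shepelyansky, Z. Phys. B **94**, 481 (1994).
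7. G. Casati, I. Guarneri and G. Mantica, Phys. Rev. A **50**, 5018 (1994).
8. M. J. Norman, C. Chandre, T. Uzer and P. Wang, Phys. Rev. A **91**, 023406 (2015).
9. E. Floriani, J. Dubois and C. Chandre, arXiv:2107.01946.
10. M. Pont, N. R. Walet and M. Gavrila, Phys. Rev. A **41**, 477 (1990).
11. A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).
12. V. Gelfreich and A. Vieiro, Nonlinearity **31**, 4263 (2018); arXiv:2411.02190; arXiv:2411.03188.
13. R. McGehee, Invent. Math. **27**, 191 (1974).
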